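# The classification of tame symmetric algebras of period four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Λ be a representation-infinite tame symmetric algebra whose simple modules have period four. We make no assumption on its quiver. We prove that tilting mutations transform Λ into an algebra with biregular quiver, and into one with 2-regular quiver if Λ has at least six simple modules. Together with the known classifications for such quivers, this shows that Λ is periodic of period four and determines Λ up to derived equivalence and up to isomorphism. In particular, Skowroński's conjecture that Λ is a generalized weighted surface algebra holds, apart from explicit families with three or six simple modules.

## 1. Introduction

Algebras are finite-dimensional, basic and connected, over an algebraically closed field $K$ of any characteristic. The number of simple modules is denoted by $n$.

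An algebra is of *generalized quaternion type* (GQT) if it is symmetric, tame and representation-infinite, and all its simple modules have Ω-period four. A representation-infinite tame symmetric algebra is *TSP4* if it has period four as a bimodule. There are two central conjectures about these algebras.

1. Every GQT algebra is TSP4 (see [EJS, §1]). For general algebras, simple modules of period four do not force periodicity [En].
2. (Skowroński; see [SS, §1].) The generalized weighted surface algebras are closed under mutation, exhaust the algebras derived equivalent to weighted surface algebras, and perhaps exhaust all TSP4 algebras.

### Previous results

Erdmann [E] classified the algebras of quaternion type, which have non-singular Cartan matrix. They include all GQT algebras with $n\le2$ (see [ES2]), so **we assume $n\ge3$ throughout**.

A vertex is *$r$-regular* if $r$ arrows start and $r$ arrows end there. A quiver is *biregular* if each vertex is 1-regular or 2-regular. By a *weighted surface algebra* (WSA) we mean a non-singular one in the general sense of [ES3], socle deformations [BEHSY] included. The WSAs, and the non-singular higher tetrahedral and higher spherical algebras, are TSP4. The last two families have $n=6$.

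**Theorem 1.1** (Erdmann–Skowroński [ES2, Main Theorem]). *A GQT algebra with 2-regular Gabriel quiver is a WSA or a higher tetrahedral algebra.*

**Theorem 1.2** (Erdmann–Hajduk–Skowyrski [EHS3], as stated in [EJS, Theorem 3.6]). *A GQT algebra whose Gabriel quiver is biregular but not 2-regular is a WSA or a higher spherical algebra.*

Erdmann, Jaworska-Pastuszak and Skowyrski [EJS] treat arbitrary quivers with $n\le5$, starting from a computer enumeration. They leave open both $n\ge6$ and the case of biserial quivers.

### New results

Write $\mu_v^+$ and $\mu_v^-$ for left and right tilting mutation at a vertex $v$. A *leaf* is a vertex at which exactly one arrow starts or exactly one arrow ends. We use three subquivers, called *blocks*:

$$V_1:\ x\rightleftarrows c,\qquad V_2:\ a\to c\to b\to d\to a,\qquad V_3:\ x\to y\to z_t\to w\to x\quad(t=1,2).$$

The displayed vertices are distinct. The vertices $x,a,b$ are *outlets*. The others are *inner*, and meet no further arrows.

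A *generalized weighted surface algebra* (GWSA) is an algebra $\mu_Y^+\mu_X^+\Lambda_0$. Here $\Lambda_0$ is a WSA, $X$ is a set of inner vertices of distinct blocks $V_2$, and $Y$ is a set of vertices $y$ of blocks $V_3$ of $\mu_X^+\Lambda_0$. This is the description in [EJS, §3.2]. Quivers and relations for these algebras are given in [HSS, SS].

**Theorem A.** *Let Λ be a GQT algebra.*

1. *A sequence of mutations at leaves transforms Λ into a GQT algebra with biregular Gabriel quiver.*
2. *If $n\ge6$, a sequence of mutations transforms Λ into a GQT algebra with 2-regular Gabriel quiver.*

**Theorem B.** *The following are equivalent for an algebra Λ.*

1. *Λ is GQT.*
2. *Λ is TSP4.*
3. *Λ is derived equivalent to a WSA, a higher tetrahedral algebra or a higher spherical algebra.*

*If $n\ge7$, the algebra in (3) can be chosen to be a WSA with 2-regular Gabriel quiver.*

The *spherical quiver* consists of two blocks $V_2$ with the same two outlets. It is the quiver of the higher spherical algebras.

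**Theorem C.** *Up to isomorphism, the GQT algebras are exactly the following:*

1. *the generalized weighted surface algebras;*
2. *for $n=3$, the algebras of quaternion type in Erdmann's family $Q(3\mathcal C)$;*
3. *for $n=6$, the higher tetrahedral algebras, and the algebras $\mu_X^+\Lambda_0$, where $\Lambda_0$ is a WSA with the spherical quiver or a higher spherical algebra, and $X$ is a set of its leaves.*

Thus the first conjecture is true, and all parts of Skowroński's conjecture hold for $n\ne3,6$. The family $Q(3\mathcal C)$ has quiver $c\rightleftarrows x\rightleftarrows d$ with a loop at $x$. It is a genuine exception (compare [ES4, §1]), and has to be added to the list for $n=3$ in [EJS].

Theorem A uses no earlier classification. For $n\ge6$, Theorem B needs only Theorem A and the published Theorem 1.1. Theorem 1.2 is used for Theorem B with $n\le5$, and for Theorem C.

The idea is to minimize the number of arrows under mutation at leaves. In a minimal algebra, a walk that avoids the relations can always be prolonged, and this makes tameness a strong local condition. The use of the resolutions of simple modules and of wild trees in coverings comes from [ES2, EHS1, EHS2]. Mutation was used in [EJS] to treat seven particular quivers.

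## 2. Relations and wild trees

Let $\Lambda=KQ/I$ be GQT, with $I$ admissible and radical $J$. Paths are composed from left to right, and modules are right modules. Put $P_i=e_i\Lambda$ and $d_i=\dim P_i$, and let $a_{ij}=\dim\operatorname{Ext}^1(S_i,S_j)$ be the number of arrows $i\to j$. An arrow $i\to j$ is *single* if $a_{ij}=1$. A *$(p,q)$-vertex* has $\operatorname{in}(i)=p$ incoming and $\operatorname{out}(i)=q$ outgoing arrows. Since $\Lambda^{\rm op}$ is GQT, every statement has a dual.

As $\Omega^2S_i\cong\Omega^{-2}S_i$, a minimal projective presentation and a minimal injective copresentation of $S_i$ splice to an exact sequence

$$0\to S_i\to P_i\xrightarrow{(\gamma)}\bigoplus_{\gamma:k\to i}P_k\xrightarrow{(m_{\beta\gamma})}\bigoplus_{\beta:i\to j}P_j\xrightarrow{(\beta)}P_i\to S_i\to0. \tag{2.1}$$

In particular $\dim\operatorname{Ext}^2(S_i,S_j)=a_{ji}$. The stable category has Serre functor Ω, and $\Omega S_i\cong\Omega^{-3}S_i$. Hence the Yoneda pairings

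$$\operatorname{Ext}^p(S_i,S_j)\times\operatorname{Ext}^{3-p}(S_j,S_i)\to\operatorname{Ext}^3(S_i,S_i)\cong K\qquad(p=1,2) \tag{2.2}$$

are perfect. We write Yoneda products in the order of paths.

**Lemma 2.1.**

(a) *For each $i$ we have $\hat d_i:=\sum_{i\to j}d_j=\sum_{k\to i}d_k>d_i$.*

(b) *There is no arrow $i\to j$ with $\operatorname{out}(i)=\operatorname{in}(j)=1$. A leaf has no loop, and a leaf on a 2-cycle is 1-regular.*

*Proof.* By (2.1), both sums equal $d_i-1+\dim\Omega^2S_i$. Suppose $\Omega^2S_i$ is a simple module $S_j$. By minimality of (2.1), the only arrows at $i$ are one $i\to j$ and one $j\to i$. The same holds at $j$, because $\Omega^2S_j\cong S_i$. This contradicts $n\ge3$, and (a) follows.

An arrow as in (b) would give $d_j>d_i>d_j$. If $x\to y$ is the only arrow into $y$, then $d_x=\hat d_y>d_y$. So $x\neq y$, and an arrow $y\to x$ must be the only arrow out of $y$. ∎

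The proof also shows that, for $n\geq 3$, the condition $\Omega^4S_i\cong S_i$ for all $i$ forces the periods to be exactly four.

Call a path *bound* if it has non-zero coefficient in some element of $I$, and *free* otherwise. A free path defines a uniserial string module. Let $\alpha^*$ denote the $\operatorname{Ext}^1$-class dual to an arrow α. Then $\alpha\beta$ is free if and only if $\alpha^*\beta^*=0$, since both conditions say that the string modules of α and β are the two consecutive subquotients of a module of length three.

An *adjustment* replaces an arrow $\beta'$ by $\beta'-c\beta\varepsilon$, where $c\in K$ and $\beta\varepsilon$ is a parallel path. It does not change which paths of length two are bound.

The next lemma is a version of the triangle and square lemmas of [EHS1].

**Lemma 2.2** (rotation). *Let $p=\alpha_1\cdots\alpha_\ell$ be a bound path from $i$ to $k$ whose proper subpaths are free. Then there are arrows $\gamma,\gamma':k\to i$ such that $\alpha_2\cdots\alpha_\ell\gamma$ and $\gamma'\alpha_1\cdots\alpha_{\ell-1}$ are bound.*

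*Proof.* Lift the $m_{\beta\gamma}$ to $KQ$, and put $\rho_\gamma=\sum_\beta\beta m_{\beta\gamma}\in I$. Exactness of (2.1) gives $e_iI=\sum_\gamma\rho_\gamma KQ+\sum_\beta\beta I$. Since the proper subpaths of $p$ are free, $p$ occurs in some $\rho_\gamma$. Thus $\alpha_2\cdots\alpha_\ell\gamma$ occurs in $\sum_\delta m_{\alpha_1\delta}\delta$, which lies in $I$. The other assertion is dual. ∎

Call an arrow η *loose* if it lies in no bound path of length two. By rotation, it suffices that all paths $\eta\beta$ be free, or that all paths $\alpha\eta$ be free.

**Lemma 2.3.** *Let $x\xrightarrow{\alpha}y\xrightarrow{\beta}z\xrightarrow{\varepsilon}w$ consist of single arrows and distinct vertices. Suppose that*

(U) *there is a uniserial module with factors $S_x,S_y,S_z,S_w$, from the top, on which all arrows $x\to z$ act as zero.*

*If there is no arrow $y\to w$, then $\alpha\beta\varepsilon$ is free. Otherwise it becomes free after adjusting the arrows $y\to w$.*

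*Proof.* Let $m=me_x$ generate the module. Adjust each $\beta':y\to w$ so that $m\alpha\beta'=0$. Then $\alpha\beta$ and $\alpha\beta\varepsilon$ are the only paths of length at least two that do not kill $m$. Their values on $m$ are independent, so neither occurs in an element of $I$. ∎

Conversely, (U) holds if $\alpha\beta\varepsilon$ is free. So *if there are no arrows $x\to z$ or $y\to w$, freeness of $\alpha\beta\varepsilon$ does not depend on the presentation.*

A *tree over $Q$* is a finite oriented tree with a morphism to $Q$ that is injective on the arrows starting at each vertex, and on those ending at each vertex. It is *free* if all its paths map to free paths.

We describe such trees by a centre and *arms*. An arm is a walk from the centre, possibly ending in a *fork* of two further edges. It is *long* if it has length at least six or ends in a fork. A walk *turns* where it changes direction. No path of the tree passes through a turn.

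**Lemma 2.4.**

(a) *Every free tree is Dynkin or Euclidean. In particular, no free tree properly contains $\tilde D_4$, and none has three arms of which one is long, one has length two and one has length one.*

(b) *There is no tree consisting of a long arm, an arm of length one, and two further arrows $\eta',\beta$ at the centre, such that $\eta'\beta$ is its only bound path.*

*Proof.* The quotient of $KQ$ by all bound paths is a monomial factor algebra of Λ, so it is tame. A tree over $Q$, with its bound paths as zero relations, is a full convex subcategory of the universal cover of this algebra. It is therefore tame [DS, Proposition 2], and its Tits form is non-negative on non-negative vectors [P]. This proves (a).

For (b), let $r,s$ be the coordinates at the outer ends of $\eta',\beta$, and $t$ the coordinate at the centre. The terms of the Tits form involving $r,s$ are

$$r^2+s^2+rs-(r+s)t=r^2+(r+s)^2-r(r+s)-(r+s)t.$$

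The right side is the contribution of a free arm of length two, with inner coordinate $r+s$ and outer coordinate $r$. The tree with that arm in place of $\eta',\beta$ properly contains $\tilde E_8$ or, if there is a fork, some $\tilde D_m$. Let $h$ be the minimal positive null root of this subtree, and $e$ the unit vector at an adjacent vertex. Then $2h+e$ has negative value, and it corresponds to coordinates $r,s\ge0$. ∎

**Lemma 2.5.** *If $a_{ij}\ge2$, then $\operatorname{out}(i)=\operatorname{in}(j)=2$ and $a_{ki}=a_{jk}$ for all $k$. Consequently $d_i=d_j$.*

*Proof.* Two arrows $\beta_1,\beta_2:i\to j$ give arbitrarily long free walks $\beta_1\beta_2^{-1}\beta_1\cdots$. By Lemma 2.4, no edge can be attached freely in the middle of such a walk. So no other arrow starts at $i$ or ends at $j$. Also, for each $\gamma:k\to i$ some $\gamma\beta_t$ is bound, so there is an arrow $j\to k$. With the dual statement, this shows that the predecessors of $i$ are the successors of $j$.

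Suppose $a_{ki}=2$. Applying the above to both double arrows, $k$ is the only successor of $j$, and $j$ is the only predecessor of $k$. Hence $a_{jk}=2$ by Lemma 2.1(b). The converse is dual. Finally, $2d_j=\hat d_i=\hat d_j=2d_i$. ∎

## 3. Mutation

Let $v$ be a vertex without a loop. Then $\mu_v^+\Lambda$ is the endomorphism algebra of the tilting complex

$$\Big(P_v\to\bigoplus_{k\to v}P_k\Big)\oplus\bigoplus_{j\ne v}P_j,$$

where $P_v$ is in degree $-1$ and the map is given by the arrows. The algebra $\mu_v^-\Lambda$ is defined dually. The two operations are mutually inverse [AI]. For $j,k\ne v$, let $r_{jk}$ be the rank of the product

$$\operatorname{Ext}^1(S_j,S_v)\otimes\operatorname{Ext}^1(S_v,S_k)\to\operatorname{Ext}^2(S_j,S_k).$$

The following rule is the analogue of mutation of quivers with potential [DWZ]. For the description of the simple modules, compare [Du].

**Lemma 3.1.** *The algebra $\Lambda'=\mu_v^\pm\Lambda$ is GQT. In its quiver the arrows at $v$ are reversed, and for $j,k\ne v$,*

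$$a'_{jk}\le a_{jk}+a_{jv}a_{vk}-r_{jk}-r_{kj}. \tag{3.1}$$

*Equality holds unless both $j$ and $k$ lie on 2-cycles with $v$. If $v$ is on no 2-cycle, then $r'_{kj}=a_{jv}a_{vk}-r_{jk}$.*

*Proof.* By duality we treat $\mu_v^+$. Derived equivalences preserve symmetry. Between self-injective algebras they induce stable equivalences, and so preserve representation type [R1, R2, KZ].

For $j\ne v$ form the universal extension

$$0\to S_v^{a_{jv}}\to E_j\to S_j\to0.$$

Computing morphisms from the tilting complex shows that the simple $\Lambda'$-modules correspond to $S_v[1]$ and the $E_j$. The exact autoequivalence $\Omega^4$ of the stable category fixes $S_j$ and $S_v$, so it fixes their universal extension. Hence $\Lambda'$ is GQT.

Since $\operatorname{Ext}^1(S_v,S_v)=\operatorname{Ext}^2(S_v,S_v)=0$, we have

$$\operatorname{Ext}^1(E_j,S_v)=0,\qquad \operatorname{Ext}^2(E_j,S_v)\cong\operatorname{Ext}^2(S_j,S_v).$$

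Therefore $a'_{jv}=a_{vj}$, $a'_{vj}=\dim\operatorname{Hom}(S_v,E_j)=a_{jv}$, and $a'_{vv}=0$. We also have exact sequences

$$0\to\operatorname{Ext}^1(S_j,S_k)\to\operatorname{Ext}^1(E_j,S_k)\to\operatorname{Ext}^1(S_v,S_k)^{a_{jv}}\to\operatorname{Ext}^2(S_j,S_k),$$

$$0\to\operatorname{Ext}^1(E_j,E_k)\to\operatorname{Ext}^1(E_j,S_k)\xrightarrow{\partial}\operatorname{Ext}^2(S_j,S_v)^{a_{kv}}.$$

The first gives $\dim\operatorname{Ext}^1(E_j,S_k)=a_{jk}+a_{jv}a_{vk}-r_{jk}$.

Consider the triple product along $j\to k\to v\to j$ as a pairing of $\operatorname{Ext}^1(S_j,S_k)$ with $\operatorname{Ext}^1(S_k,S_v)\otimes\operatorname{Ext}^1(S_v,S_j)$. By (2.2), its rank equals both $r_{kj}$ and the rank of $\partial$ on $\operatorname{Ext}^1(S_j,S_k)$. This proves (3.1). Equality holds if $a_{jv}a_{vk}=0$, when this subspace is the whole domain of $\partial$. It also holds if $a_{kv}a_{vj}=0$, when the target of $\partial$ is zero.

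The last assertion follows by applying the equality to the inverse mutation. ∎

So, if $v$ is on no 2-cycle and its arrows are single, mutation acts as follows:

- a free path $j\to v\to k$ creates an arrow $j\to k$;
- a bound path $j\to v\to k$ deletes an arrow $k\to j$;
- the reversed path $k\to v\to j$ is bound exactly when the original path was free.

**Lemma 3.2.** *Let $x\xrightarrow{\alpha}y\xrightarrow{\beta}z\xrightarrow{\varepsilon}w$ consist of single arrows and distinct vertices, with $\operatorname{in}(y)=1$ and $\alpha\beta$ free. If (U) fails, then some path $x\to z\to w$ is bound in $\mu_y^+\Lambda$. If (U) holds and $a_{xz}=0$, then the path $x\to z\to w$ is free in $\mu_y^+\Lambda$.*

*Proof.* Here $E_x$ is the string module of α, while $E_z=S_z$ and $E_w=S_w$. The string module of $\alpha\beta$ gives a class $\xi\in\operatorname{Ext}^1(E_x,S_z)$, which spans this space if $a_{xz}=0$. We have $\xi\varepsilon^*=0$ exactly when ξ lifts to an extension of $E_x$ by the string module of ε. This is equivalent to (U). ∎

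## 4. Reduced algebras

A leaf remains a leaf after mutation at it. Call Λ *reduced* if no sequence of mutations at leaves produces an algebra with fewer arrows. Every GQT algebra can be transformed into a reduced one by such mutations. **In Sections 4 and 5, Λ is reduced.**

We normalize the arrows as follows. If a unique arrow ends at $i$, multiplication by its class has a kernel in $\operatorname{Ext}^1(S_i,S_j)$. If a unique arrow starts at $j$, we get a second such kernel. Choose the arrows $i\to j$ so that their dual basis contains a basis of each kernel that is defined. This is possible for any two subspaces.

Let α be the only arrow into $y$, and put $q=\operatorname{out}(y)$. By the normalization, the number of bound paths $\alpha\beta$ is $t=\sum r_{jk}$, computed at $y$. By (3.1), mutation at $y$ changes the number of arrows by at most $q-2t$. Hence

$$\text{at least half of the paths }\alpha\beta\text{ are free.} \tag{4.1}$$

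In particular, the arrows at a 1-regular vertex are loose. At a $(1,2)$- or $(2,1)$-vertex, at most one of the two paths through it is bound. Call such a vertex *mixed* if one is bound, and *plain* otherwise.

**Lemma 4.1.** *Let $y$ be mixed, with arrows $\alpha:x\to y$, $\beta:y\to z$ and $\beta':y\to j$, where $\alpha\beta$ is free and $z\ne j$.*

(a) *The algebra $\mu_y^+\Lambda$ is reduced, and in it $z$ has one more outgoing arrow.*

(b) *Suppose $\operatorname{in}(z)=1$, and put $q=\operatorname{out}(z)$. Then the arrows out of $z$ are single, and (U) holds for at least $(q+1)/2$ of the paths $\alpha\beta\varepsilon$. Those not ending at $j$ are free in every presentation. One ending at $j$ is free after adjusting $\beta'$.*

*Proof.* Mutation at $y$ reverses three arrows, creates an arrow $x\to z$ and deletes an arrow $j\to x$. This proves (a).

In (b), there is no arrow $z\to x$, since $\hat d_z=d_y<d_x$. A double arrow from $z$ to $w$ would give an arrow $w\to y$ by Lemma 2.5, and so $w=x$. Thus each $\alpha\beta\varepsilon$ has single arrows and distinct vertices.

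In $\mu_y^+\Lambda$, the vertex $z$ has one incoming arrow, from $x$, and $q+1$ outgoing arrows. The path $z\to y\to x$ is bound, so by rotation $x\to z\to y$ is bound. Apply (4.1) at $z$ in this reduced algebra, and then Lemmas 3.2 and 2.3. ∎

**Lemma 4.2** (prolongation). *After at most one adjustment, any given arrow, traversed in either direction, is the first edge of a free long arm.*

*Proof.* Suppose the walk has just started or turned, and then traverses $\alpha:x\to y$ forwards. The backward case is dual. We show how to reach a fork or the next turn.

If $\operatorname{in}(y)\ge2$, turn at $y$. If $\operatorname{in}(y)=1$ and two paths $\alpha\beta$ are free, end with a fork. Otherwise, by (4.1), $y$ is 1-regular or mixed. Continue along the arrow $\beta:y\to z$ with $\alpha\beta$ free. If $\operatorname{in}(z)\ge2$, turn at $z$.

If $\operatorname{in}(z)=1$, then $y$ is mixed by Lemma 2.1(b), and Lemma 4.1(b) applies. When $\operatorname{out}(z)\ge2$, it provides a fork. When $\operatorname{out}(z)=1$, it provides a free path $\alpha\beta\varepsilon$, and we can turn at its end by Lemma 2.1(b).

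An adjustment is needed only if some ε ends at $j$, in the notation of Lemma 4.1. In that case we either have a fork, or we finish the arm by repeating $\beta'^{-1}\beta\varepsilon$. So there is at most one adjustment. The paths of length three used earlier are free in every presentation. ∎

At a vertex $v$, call an incoming arrow $u\to v$ *short* if $\operatorname{out}(u)=1$, and an outgoing arrow $v\to y$ *short* if $\operatorname{in}(y)=1$. If an arrow is not short, we can turn at its far end and continue by Lemma 4.2. Arms starting with such arrows will be built in this way.

**Proposition 4.3.**

(a) *At most two arrows start, and at most two end, at each vertex.*

(b) *Let η be a loose arrow into $v$, and $\beta_1,\beta_2$ two arrows out of $v$. Then at least two of $\eta,\beta_1,\beta_2$ are short at $v$.*

(c) *In Lemma 4.1, $\operatorname{out}(z)=1$.*

*Proof.* Suppose three arrows start at one vertex. Prolong the first to a long arm. Prolong the second to length two, by a turn or by (4.1). With the third arrow, this contradicts Lemma 2.4(a). Together with its dual, this proves (a).

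In (b), two arrows that are not short give a long arm and an arm of length two, with the same contradiction. Part (c) follows from (a), applied to the reduced algebra of Lemma 4.1(a). ∎

## 5. The leaves of a reduced algebra

**Proposition 5.1.** *A plain $(1,2)$-vertex is the vertex $y$ of a block $V_3$. In this block, $w$ is plain, and the paths $x\to y\to z_t\to w$ and $z_t\to w\to x\to y$ are bound for $t=1,2$. Dually, a plain $(2,1)$-vertex is the vertex $w$ of such a block.*

*Proof.* Let the arrows at $y$ be $\alpha:x\to y$ and $\beta_t:y\to z_t$. All three are loose.

*Step 1: each $z_t$ is 1-regular, and if $\varepsilon_t:z_t\to w_t$ is its outgoing arrow, then $\alpha\beta_t\varepsilon_t$ is bound.*

By Lemma 2.1(b), α is not short at $y$. So $\operatorname{in}(z_t)=1$ for both $t$, by Proposition 4.3(b). In particular $z_1\ne z_2$.

Let $\varepsilon:z_t\to w$ be any arrow. Then $d_w\le d_y<d_x$, so $w\ne x$, and ε is single by Lemma 2.5. There are no arrows $x\to z_t$ or $y\to w$. Thus freeness of $\alpha\beta_t\varepsilon$ does not depend on the presentation. If this path were free, then a long arm through α and the arms $\beta_t\varepsilon$ and $\beta_{3-t}$ would contradict Lemma 2.4(a). So it is bound, and there is an arrow $w\to x$.

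If $\operatorname{out}(z_t)=2$, then $z_t$ is plain, and the first paragraph applied to $z_t$ gives $\operatorname{in}(w)=1$. Then $d_{z_t}=\hat d_w\ge d_x=d_{z_1}+d_{z_2}$, which is impossible. This proves Step 1.

By Lemma 2.1(b), $\operatorname{in}(w_t)=2$. So $w_t\notin\{x,y,z_1,z_2\}$.

*Step 2: $w_1=w_2$.*

Suppose not. The algebra $\Lambda_1=\mu_y^+\Lambda$ has two more arrows than Λ, namely $x\to z_1$ and $x\to z_2$. In it, $z_1$ is a $(1,2)$-vertex. The path $x\to z_1\to y$ is bound by Lemma 3.1 and rotation, and $x\to z_1\to w_1$ is bound by Lemma 3.2. So mutation at $z_1$ deletes the arrows $y\to x$ and $w_1\to x$, and $\Lambda_2=\mu_{z_1}^+\Lambda_1$ is reduced.

In $\Lambda_2$, the vertex $y$ is 1-regular, with arrows $z_2\to y\to z_1$, and $z_1$ is a plain $(2,1)$-vertex. By the dual of Step 1, the path $z_2\to y\to z_1\to x$ is bound. By rotation,

$$x\to z_2\to y\to z_1\quad\text{is bound in }\Lambda_2.$$

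On the other hand, $z_2$ is a $(1,2)$-vertex of $\Lambda_2$ with successors $y$ and $w_2$. We still have $\operatorname{in}(w_2)=2$, so $z_2$ is mixed by Step 1. The arrow $z_2\to y$ is loose, and $z_1\ne w_2$. Hence Lemma 4.1(b) says that the displayed path is free, a contradiction.

*Step 3.* Put $w=w_1=w_2$. Then $\hat d_w=d_{z_1}+d_{z_2}=d_x$, so $w\to x$ is the only arrow out of $w$. We have found a block $V_3$. The $\varepsilon_t$ are loose, so $w$ is plain. Rotating $\alpha\beta_t\varepsilon_t$ twice gives the remaining bound paths. ∎

**Lemma 5.2.** *Let $v$ be 2-regular, and suppose some arrow at $v$ is loose. Then at most one path of length two through $v$ is bound, and every loose arrow at $v$ is short.*

*Proof.* Let the arrows be $\eta:u\to v$, $\eta':s\to v$ and $\beta_t:v\to y_t$. By duality, assume η is loose.

Suppose that both paths $\eta'\beta_t$ are bound. By rotation there are arrows $\gamma_t:y_t\to s$ with $\beta_t\gamma_t$ bound. By Proposition 4.3(b) we may assume $\operatorname{in}(y_1)=1$, so $y_1\ne y_2$. Then $y_1$ is mixed, with a second outgoing arrow $\delta:y_1\to z$, and $\beta_1\delta$ is free.

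The arrows into $s$ are $\gamma_1$ and $\gamma_2$. So $z\ne s$, and both $\gamma_t\eta'$ are bound by rotation. Since $d_v=d_s+d_z$, Lemma 2.5 shows that $\eta'$ is single.

*Case $\operatorname{in}(y_2)=1$.* Then $y_2$ is mixed too, so neither $\gamma_t$ is short at $s$. By the dual of (4.1), $s$ has a second outgoing arrow θ. If $\gamma_t\theta$ were bound, the target of θ would be the unique predecessor $v$ of $y_t$. This is impossible because $\eta'$ is single. So θ is loose, contradicting the dual of Proposition 4.3(b).

*Case $\operatorname{in}(y_2)=2$.* Then $\operatorname{out}(u)=1$ by Proposition 4.3(b). If there is no arrow $z\to u$, then $\eta\beta_1\delta$ is free in every presentation. A long arm through $\beta_2$ and the arms $\beta_1\delta$ and $\eta^{-1}$ then contradict Lemma 2.4(a).

So there is an arrow $z\to u$. Proposition 4.3(c) gives $\operatorname{out}(z)=1$, and hence $\operatorname{in}(u)=2$. Thus $u$ is a plain $(2,1)$-vertex. By Proposition 5.1, $z$ is 1-regular and its predecessor $y_1$ is plain. This is a contradiction.

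This proves the first assertion. If no path through $v$ is bound, the four arrows form a free tree $\tilde D_4$, so all are short by Lemma 2.4(a). If only $\eta'\beta_2$ is bound, then η and $\beta_1$ are short by Lemma 2.4(b). ∎

We will use the following observation. Suppose three consecutive radical layers of a module are $S_u$, $S_v$ and a module of length two. Then $\operatorname{out}(v)=2$. If $a_{uv}=2$, choose the arrows $u\to v$ so that only one of them acts non-trivially between the first two layers. This respects our normalization, since $\operatorname{in}(u)=\operatorname{out}(v)=2$ by Lemma 2.5. Let η be the arrow that acts. The two paths $\eta\beta$ map the first layer to independent elements of the third, and all other paths of length two map it to zero there. Hence

$$\eta\text{ is loose.} \tag{5.1}$$

**Lemma 5.3.** *If $v$ is 2-regular, no module has radical layers $S_{u'},S_u,S_v,L$ with $L$ of length two.*

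*Proof.* Suppose $N$ is such a module, generated by $m=me_{u'}$. By (5.1) there is a loose arrow $\eta:u\to v$, and $\operatorname{out}(u)=1$ by Lemma 5.2.

If $\operatorname{in}(u)=2$, then $u$ is plain, so $(u',u,v)=(z_t,w,x)$ in a block $V_3$. Then $N$ has a uniserial quotient with factors $S_{z_t},S_w,S_x,S_y$. By Lemma 2.3, this contradicts Proposition 5.1.

So $u$ is 1-regular, with incoming arrow $\zeta:u'\to u$. By Lemma 2.1(b), $u'$ has a second outgoing arrow θ. If θ does not end at $v$, then $m\theta\in\operatorname{rad}^3N$. If it does, we arrange this by adjusting θ by a multiple of $\zeta\eta$. Now the only paths of length at least two not killing $m$ are $\zeta\eta$ and the two paths $\zeta\eta\beta_t$. Their values on $m$ are independent, so they are free.

Prolong $\eta^{-1}\zeta^{-1}\theta$ to a long arm. If θ ends at $v$, do so by repeating this walk. Otherwise use Lemma 4.2; in that case the preceding argument holds in every presentation. Attach the other three arrows at $v$. By Lemma 5.2, the resulting tree has at most one bound path. It contradicts Lemma 2.4(a) or (b). ∎

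The next step follows a projective module from its top to its socle.

**Proposition 5.4.** *There are no mixed vertices.*

*Proof.* By duality, suppose $i$ is a mixed $(2,1)$-vertex. Put $P=P_i$ and $L_k=PJ^k/PJ^{k+1}$. We prove by induction on $k$ that each non-zero $L_k$ has two properties:

1. $L_k$ is simple, or $L_{k-2},L_{k-1},L_k$ are $S_x,S_y,S_{z_1}\oplus S_{z_2}$ for a block $V_3$;
2. if $m=me_j\in PJ^k\setminus PJ^{k+1}$, then $mJ=PJ^{k+1}$.

Property (2) is clear when $L_k$ is simple. In the other case of (1), let $m_0=m_0e_x$ generate $PJ^{k-2}$. Both paths $\alpha\beta_t\varepsilon_t$ of the block are bound. Since $K$ is infinite, some element of $e_xIe_w$ involves both. Every other path from $x$ to $w$ is longer. So the two elements $m_0\alpha\beta_t\varepsilon_t$ span the same subspace of $L_{k+1}$, which is all of $L_{k+1}$. This gives (2), and shows that $L_{k+1}$ is $0$ or $S_w$. As $\operatorname{out}(w)=1$, the layer $L_{k+2}$ also has length at most one.

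The layers $L_0$ and $L_1$ are simple. The arrow out of $i$ is not loose, so $L_2$ has length at most one by (5.1).

It remains to consider simple layers $L_{k-1}=S_u$ and $L_k=S_v$, with $k\ge2$, followed by a layer of length two. By (2) for $L_{k-2}$, a cyclic subquotient of $P$ has radical layers $S_{u'},S_u,S_v,L_{k+1}$ for some $u'$. By Lemma 5.3, $v$ is a $(1,2)$-vertex, and by (5.1) it is plain. Proposition 5.1 now gives (1) for $L_{k+1}$. This completes the induction.

By (2), $\operatorname{soc}^2P/\operatorname{soc}P$ is the penultimate non-zero radical layer. Since $P$ is the injective envelope of $S_i$, this layer is $\bigoplus_{j\to i}S_j$, which has length two. By (1), it is $S_{z_1}\oplus S_{z_2}$ for a block $V_3$. Thus $i$ is the vertex $w$ of this block, which is plain. This is a contradiction. ∎

For biregular quivers, the next statement is the main theorem of [EHS2].

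**Lemma 5.5.** *Every 1-regular vertex is an inner vertex of a block $V_1$, $V_2$ or $V_3$.*

*Proof.* Let $u'\xrightarrow{\zeta}u\xrightarrow{\eta}v$ be the arrows at a 1-regular vertex $u$ that is not inner in a block $V_3$. By Lemma 2.1(b) and Propositions 5.1 and 5.4, $v$ is 2-regular. Use the notation of Lemma 5.2.

We claim that for some loose $\beta_t$ there is an arrow $y_t\to u'$. Otherwise $\zeta\eta\beta_t$ is free, in every presentation, for each loose $\beta_t$. If no path through $v$ is bound, ζ then extends a free tree $\tilde D_4$, which is impossible.

So suppose $\eta'\beta_2$ is bound. Then $\eta'$ is not short, because all arrows at leaves are now known to be loose. Take the arm $\beta_1$, an arm of length two through $\eta'$, and a long arm that starts with $\eta^{-1}\zeta^{-1}$ and turns at $u'$. These contradict Lemma 2.4(a), and the claim follows.

For this $t$, Lemma 5.2 gives $\operatorname{in}(y_t)=1$. Then $\hat d_{y_t}=d_v=d_{u'}$, so $y_t$ is 1-regular. We obtain a block $V_1$ if $u'=v$, and a block $V_2$ otherwise. ∎

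## 6. Proofs of Theorems A and B

### Proof of Theorem A(1)

We may assume that Λ is reduced. By Propositions 4.3, 5.1 and 5.4, every vertex that is neither 1-regular nor 2-regular is inner in a block $V_3$. The outlet of such a block is 2-regular, so different blocks have disjoint, non-adjacent sets of inner vertices.

Mutate at the leaf $z_1$ in each block $V_3$. This reverses $y\to z_1\to w$ and creates an arrow $y\to w$, so $y$ and $w$ become 2-regular. The resulting algebra has biregular quiver. ∎

By Lemma 5.5, the algebra just constructed satisfies

(∗) *the quiver is biregular, and every 1-regular vertex is inner in a block $V_1$ or $V_2$.*

### Proof of Theorem A(2)

Let $n\ge6$. Among the iterated mutations of Λ that satisfy (∗), choose one with the fewest 1-regular vertices. We show that it has none.

Let $v$ be 2-regular, with no loop and only single arrows. For an arrow γ at $v$, let $b(\gamma)$ be the number of bound paths of length two through $v$ that contain γ. If equality holds in (3.1), then summing over one index shows that mutation at $v$ changes both $\operatorname{in}(i)$ and $\operatorname{out}(i)$, for $i\neq v$, by

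$$\sum_{\gamma\text{ joining }i\text{ and }v}\big(1-b(\gamma)\big). \tag{6.1}$$

*Step 1: no block $V_1$ or $V_2$ has a loopless outlet $v$ at which both arrows of the block are loose.*

Suppose $v$ is such an outlet. Let $\eta:u\to v$ and $\theta:v\to w$ be its other arrows. If $\eta\theta$ is free, then $u$ and $w$ are 1-regular, by Lemma 2.4(a) for $\tilde D_4$. If $\eta\theta$ is bound, there is an arrow $w\to u$. In that case $u$ and $w$ are 2-regular: if one were 1-regular, (∗) would make both 1-regular, against Lemma 2.1(b).

Two 2-cycles at $v$ would therefore force $n=3$. So (3.1) is an equality, except possibly for the number of loops at the other end $i$ of a single 2-cycle at $v$.

If $i=u=w$ and $\eta\theta$ is bound, the upper bound for this number is $0$, so equality holds. Otherwise $i$ is 1-regular and the upper bound is $1$. If it were attained, $i$ would become a 3-regular vertex with a loop. The loop and the four other arrows at $i$ would give a free tree $\tilde D_5$ with no paths of length two. It could be extended by a turn at $v$, contradicting Lemma 2.4(a). So there is no loop, and $i$ becomes 2-regular.

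By (6.1), mutation at $v$ thus makes all its 1-regular neighbours 2-regular, and changes no other degrees. The blocks of the remaining 1-regular vertices are untouched. This contradicts our choice, and proves Step 1.

The outlet of a block $V_1$ has no loop, since $n>2$, so the arrows of the block are loose. Hence there is no block $V_1$.

Consider a block $V_2$, say $a\xrightarrow{\alpha}c\to b\xrightarrow{\nu}d\xrightarrow{\delta}a$. If no arrow joins $a$ and $b$, its arrows are loose. The vertices $a,b$ do not both have loops, since $n>4$. This contradicts Step 1. So we may assume that there is an arrow $\sigma:b\to a$. There is no arrow $a\to b$, again since $n>4$.

*Step 2: removing σ.*

The path $\nu\delta$ is free, so the walks $\sigma^{-1}\nu\delta\,\sigma^{-1}\nu\delta\cdots$ are free. Let $\lambda:a\to e$ and $\kappa:e'\to b$ be the remaining arrows at $a$ and $b$. If $e\ne e'$, then $\kappa\sigma$, $\kappa\nu$ and $\kappa\nu\delta$ are free by Lemma 2.2. Attaching κ in the middle of a long such walk contradicts Lemma 2.4(a). Hence $e=e'$.

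Since $n>5$, the vertex $e$ has further arrows $\eta:u\to e$ and $\theta:e\to w$, with $u,w\notin\{a,b,c,d,e\}$. The paths $\lambda\theta$ and $\eta\kappa$ are free by Lemma 2.2. The walk $\kappa\sigma^{-1}\nu\delta\sigma^{-1}\cdots$ is a long arm at $e$. The arms $\lambda^{-1}\alpha$ and θ then show, by Lemma 2.4(a), that $\lambda\kappa$ is bound.

If $\eta\theta$ were free, the same long arm would force η and θ to be short. Then $e$ would be an outlet excluded by Step 1. So $\eta\theta$ is bound, and $u,w$ are 2-regular as in Step 1.

By (6.1), mutation at $e$ preserves all degrees. It preserves (∗) and deletes σ. The new algebra has the same number of 1-regular vertices, and its vertex $a$ contradicts Step 1. ∎

### Proof of Theorem B

Theorem A and Theorems 1.1 and 1.2 give (1)⇒(3). For $n\ge6$, Theorem A(2) and Theorem 1.1 suffice, and they also give the last assertion.

Among symmetric algebras, derived equivalence preserves representation type, periodicity and the period [R1, KZ], [ES1, Theorem 2.9]. It also preserves symmetry [R2]. This gives (3)⇒(2).

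Finally, (2) implies $\Omega^4S\cong S$ for all simple modules $S$. So (1) holds by the remark after Lemma 2.1. ∎

## 7. Proof of Theorem C

The listed algebras are GQT, by Lemma 3.1 and the known results recalled in Section 1.

Conversely, let Λ be GQT. By Theorem A(1), it is obtained by mutations at leaves from a GQT algebra $\Lambda_0$ with biregular quiver $Q$. If $Q$ has no leaves, then $\Lambda=\Lambda_0$ and Theorem 1.1 applies. Assume from now on that $Q$ has leaves. We use two general facts.

**(C)** *Mutations at non-adjacent loopless vertices commute, and neither changes the arrows at the other vertex.* The second assertion is part of Lemma 3.1. Hence, in either order, each mutation uses the minimal approximation by the summands at the remaining vertices.

**(S)** *If $v$ is on no 2-cycle, then $\mu_v^-\Gamma\cong\mu_v^+\Gamma'$, where $\Gamma'=\mu_v^-\mu_v^-\Gamma$ has the same quiver as Γ.* Indeed, by Lemma 3.1 the two mutations at $v$ have the same effect on the quiver.

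### Two special quivers

Suppose $Q$ is spherical, with outlets $a,b$. By Lemma 3.1, mutations at its four leaves preserve the equation

$$\#\{c: a\to c\to b\}+a_{ab}-a_{ba}=2,$$

and the same equation with $a$ and $b$ interchanged. So $a$ and $b$ never become leaves. By (C) and (S), $\Lambda\cong\mu_X^+\Lambda_0'$, where $\Lambda_0'$ has quiver $Q$. By Theorem 1.2, Λ is as in Theorem C(3).

Suppose $Q$ is $c\rightleftarrows x\rightleftarrows d$. Mutations at $c$ and $d$ change only the number of loops at $x$, which is at most one. If Λ has no loop, it is a WSA by Theorem 1.2.

Otherwise we use the Cartan matrix of the WSA $\Lambda_0$. By the standard basis [ES3], it equals $\sum_O m_Ov_Ov_O^T$. Here $O$ runs over the $g$-orbits, $m_O\ge1$ is the weight, and $v_O$ counts the arrows of $O$ starting at each vertex. For this quiver the vectors $v_O$ are either $(1,0,0),(1,2,1),(0,0,1)$ or $(1,1,0),(0,1,1),(1,0,1)$. So the Cartan matrices of $\Lambda_0$ and of Λ are non-singular. By Theorem B, Λ is of quaternion type. In Erdmann's list [E], the family with its quiver is $Q(3\mathcal C)$.

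### The general case

For all other $Q$, every GQT algebra with quiver $Q$ is a WSA, by Theorem 1.2. We recall what we need from the definition [ES3]; see also [EJS, §3.2].

A WSA is defined on a 2-regular quiver with a permutation $f$ of the arrows, where $f^3=1$. It has relations $\theta f(\theta)=c_{\bar\theta}A_{\bar\theta}$, with a possible socle term when $f(\theta)=\theta$. Here $\bar\theta$ is the other arrow with the same source as θ, and $A_{\bar\theta}$ is a path beginning with $\bar\theta$.

The Gabriel quiver is obtained by deleting the *virtual* arrows. These are a loop at the inner vertex of each block $V_1$, and a 2-cycle between the inner vertices of each block $V_2$. Each virtual arrow is a non-zero multiple of the parallel path of length two in its block. The arrows of a block, together with its virtual arrows, form a union of $f$-orbits. Therefore, in this presentation:

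**(F1)** The path $x\to c\to x\to c$ in a block $V_1$ is bound. So is the path $a\to c\to b\to d$ in a block $V_2$.

**(F2)** If an arrow θ is in no block, then neither is $f(\theta)$, and $\theta f(\theta)$ is bound.

Attach to each block of $Q$ a set of vertices, its *zone*. This is the set of inner vertices, with one exception. If the outlets of a block $V_2$ are joined by an arrow, say $b\to a$, its zone is $\{a,b,c,d\}$. In that case the $f$-orbit of this arrow is a triangle $b\to a\to e\to b$, and $e$ is the only neighbour of the zone.

This vertex $e$ lies in no zone. Indeed, it is 2-regular. If it lay in another four-vertex zone, the same triangle would belong to that zone, and $a$ or $b$ would have too many arrows. With Lemma 2.1(b), it follows that distinct zones are disjoint and non-adjacent.

**Lemma 7.1.** *Let Γ be obtained from a GQT algebra with quiver $Q$ by mutations at leaves in one zone $Z$. Then $\Gamma\cong s\Gamma_0$, where $\Gamma_0$ has quiver $Q$ up to a permutation of $Z$, and $s$ is one of the following:*

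- *the identity;*
- *$\mu_c^+$, with $c\in Z$ inner in a block $V_2$;*
- *$\mu_y^+\mu_c^+$, where $\mu_c^+$ creates a block $V_3$ with $(1,2)$-vertex $y\in Z$.*

*Proof.* Suppose first that $Z=\{c\}$ comes from a block $V_1$. The mutation $\mu_c^+$ can change the quiver only by creating a loop at $x$. Such a loop gives a non-split self-extension of $E_x$. Recall that $\operatorname{Ext}^1(E_x,E_x)$ embeds in $\operatorname{Ext}^1(E_x,S_x)$, and that $x$ has no loop in $Q$. So this extension is uniserial with factors $S_x,S_c,S_x,S_c$, contradicting (F1). The argument for $\mu_c^-$ is dual. Thus the quiver never changes.

Now let $Z$ come from a block $V_2$. We show that every algebra in the sequence has one of four forms.

* **(i)** Its quiver is $Q$, up to a permutation of $Z$.
* **(ii)** Its quiver is obtained from one as in (i) by reversing $a\to c\to b$ and adding an arrow $a\to b$. Both $b\to c\to a$ and $b\to d\to a$ are bound.
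* **(iii)** $Z$ is the set of inner vertices of a block $V_3$ with outlet $x=e$.
* **(iv)** The arrows at $Z=\{y,z_1,z_2,w\}$ are those of the triangles $x\to z_t\to y\to x$ and $x\to z_t\to w\to x$, where $x=e$. All paths of length two through vertices of $Z$ are bound.

In each case the rest of the quiver is unchanged. Forms (i) and (iii) depend only on the quiver. So by (S), when mutating from these forms we may choose the sign.

*From (i).* Up to renaming, we mutate at $c$. If $a\to c\to b$ is bound, this deletes the arrow $b\to a$ and gives (iii). If it is free, we obtain the quiver of (ii), with $b\to c\to a$ bound. By (F1) and Lemma 2.3, condition (U) fails for $a\to c\to b\to d$. By Lemma 3.2 and rotation, $b\to d\to a$ is then bound after mutation. This gives (ii).

*From (ii).* The leaves in $Z$ are $c$ and $d$. Mutation at either deletes an arrow $a\to b$ and gives (i).

*From (iii).* Mutation at $z_t$ gives (i). In that algebra $x\to y\to w$ is bound, by (F2). By the dual of Lemma 3.2, condition (U) therefore fails for $x\to y\to z_t\to w$ in the algebra of form (iii). Now Lemmas 3.1 and 3.2 and rotation show that mutation at $y$ gives (iv). Mutation at $w$ is dual, and (iv) is self-dual.

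*From (iv).* By Lemma 3.1, mutation at any vertex of $Z$ gives (iii).

Finally, $\mu_c^-$ takes (ii) to (i), $\mu_{z_1}^-$ takes (iii) to (i), and $\mu_y^-$ takes (iv) to (iii). Inverting these mutations proves the lemma. ∎

We can now finish the proof of Theorem C. Suppose an algebra is obtained from $\Lambda_0$ by mutations at leaves that lie in zones. The zones remain pairwise non-adjacent, because a mutation changes only arrows among the mutated vertex and its neighbours.

By (C), we can perform first all the mutations in one zone, replace them by $s$ as in Lemma 7.1, and then move $s$ to the end. This does not affect the arrows at the other zones. Doing this for each zone, we write the algebra as a GWSA $\mu_Y^+\mu_X^+\Lambda_0'$.

By Lemma 3.1, none of the mutations in $\mu_Y^+\mu_X^+$ lowers the in-degree or out-degree of a vertex outside the zones. Here we use that no two blocks $V_2$ have the same pair of outlets, as $Q$ is not spherical. So all leaves of this algebra again lie in zones.

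By induction on the number of mutations, every algebra obtained from $\Lambda_0$ by mutations at leaves is a GWSA. In particular, Λ is a GWSA. ∎
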